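\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\cf}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\Int}{int}
\newcommand{\COB}{\mathsf{COB}}
\newcommand{\LCU}{\mathsf{LCU}}
\newcommand{\AVG}{\mathsf{AVG}}
\newcommand{\af}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\sfr}{\mathfrak s}
\newcommand{\A}{\mathcal A}
\newcommand{\FF}{\mathbb F}
\newcommand{\re}{{\upharpoonright}}
\newcommand{\bv}[1]{[\![#1]\!]}

\title{Three values for bounding, splitting and almost disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
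\begin{abstract}
The bounding number $\bb$ is at most the almost disjointness number $\af$. So there are three ways to order these two cardinals and the splitting number $\sfr$ strictly. One of them, $\sfr<\bb<\af$, is known to be consistent. Brendle and Fischer asked about the other two.

We show that $\bb<\af<\sfr$ and $\bb<\sfr<\af$ are both consistent, relative to one measurable cardinal. The values can be $\aleph_2$, $\aleph_3$ and $\aleph_4$.
\end{abstract}
\maketitle

\section*{Introduction}

How large must an infinite family of pairwise almost disjoint subsets of $\omega$ be, if no further infinite set can be added to it? A diagonal argument shows that such a \emph{mad family} is uncountable, and its size is at most $\cc=2^{\aleph_0}$. The least possible size is called $\af$. We compare it with two other cardinal characteristics:
\begin{itemize}
\item $\bb$ is the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination $\le^*$.
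\item $\sfr$ is the least size of a family such that every infinite $y\subseteq\omega$ is \emph{split} by some member $x$, i.e., both $y\cap x$ and $y\setminus x$ are infinite.
\end{itemize}
ZFC proves $\bb\le\af$ (see~\cite{Bla}), and no other inequality between two of these cardinals: $\sfr<\bb$ holds in the Hechler model~\cite{BD}, and Shelah~\cite{Sh84} obtained $\bb=\af<\sfr$ and $\bb<\af=\sfr$ with the values $\aleph_1$ and $\aleph_2$. The constellations $\bb=\kappa<\af=\kappa^+$ and $\bb=\kappa<\sfr=\kappa^+$ were forced in~\cite{Br98} and~\cite{FS}.

All three cardinals are different in Shelah's template model~\cite{Sh04}, where $\aleph_1=\sfr<\bb<\af$. Fischer and Mej\'ia~\cite{FM} obtained this order with $\sfr>\aleph_1$. For $\bb<\sfr$, Brendle and Fischer~\cite{BF} forced $\bb=\af<\sfr$ with arbitrary regular values, and $\bb<\af=\sfr$ with regular values above a measurable cardinal. They asked:
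\begin{quote}
Is $\bb<\af<\sfr$ consistent? Is $\bb<\sfr<\af$ consistent?
\end{quote}
Both questions are repeated in~\cite{FM}. We recall an announcement of $\bb<\sfr<\af$ from a supercompact cardinal, as part of unpublished work of Raghavan and Shelah on Boolean ultrapowers, but we have not seen a proof. We know of no earlier model of $\bb<\af<\sfr$ under any hypothesis.

In this work we answer both questions positively, using one measurable cardinal~$\theta$. Under GCH, any regular cardinals above $\theta$ can be the values, as long as $\bb$ gets the least one.

We use the method by which Goldstern, Kellner, Mej\'ia and Shelah~\cite{GKMS} obtained Cicho\'n's maximum. One first builds a preparatory forcing in which each characteristic has strong witnesses indexed by its own directed set. One then intersects it with the union of a chain of elementary submodels, which changes some of the index sets and leaves the others alone. We add a witness for $\af$ that survives the intersection. Our preparatory forcing gives $\bb<\af<\sfr$ with $\sfr$ very large. The intersection then moves $\sfr$ to the desired place, on either side of $\af$, and sets the continuum.

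Most of the work goes into the preparatory forcing, a three-dimensional system in the spirit of~\cite{FFMM}. One direction adds unsplit reals. The second adds a mad family and keeps $\bb$ small, as in the matrices of~\cite{BS,BF}. The third takes ultrapowers, which by Shelah's argument~\cite{Sh04} destroy small mad families. The difficulty arises at limits of ultrapowers. New reals appear there, and we must prevent them from splitting the old generic reals without bounding the unbounded family. We do this by an amalgamation theorem for iterations that are retracts of products of simpler iterations. It draws on the ultrafilter limits of~\cite{GMS} and on Brendle's correct diagrams (see~\cite{Br21}).

Apart from standard facts about forcing and measurable cardinals, the paper is self-contained.

\bigskip
Annotated contents:
\begin{itemize}
\item[S.~\ref{s:wit}] We recall $\LCU$ and $\COB$, define the witness $\AVG$ for $\af$, and transfer all three to submodels.
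\item[S.~\ref{s:top}] We describe the iterations we use.
\item[S.~\ref{s:lim}] We define limits of iterations and prove the amalgamation theorem.
\item[S.~\ref{s:ult}] We show that this theorem applies to ultrapowers.
\item[S.~\ref{s:pre}] We build the preparatory forcing.
\item[S.~\ref{s:main}] We prove the main result.
\item[S.~\ref{s:var}] We obtain small values and compute some other characteristics.
\item[S.~\ref{s:q}] We state some open questions.
\end{itemize}

\section{Strong witnesses and $\theta$-closed elementary submodels}\label{s:wit}

Throughout, $\theta$ is a measurable cardinal. Forcing notions are complete ccc Boolean algebras. A $P$-name for a subset of $\omega$ is a function $x:\omega\to P$, where $x(n)=\bv{n\in x}$. Other reals are coded by subsets of $\omega$.

The following notions are from~\cite{GKMS}.

\begin{definition}
Let $R$ be a Borel relation and $S$ a directed set.
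\begin{itemize}
\item $\COB_R(P,S)$: There are names $(g_i)_{i\in S}$ such that for each name $f$ there is $i_0\in S$ with $\Vdash fRg_i$ for all $i\ge i_0$.
\item $\LCU_R(P,S)$, for linear $S$: There are names $(c_i)_{i\in S}$ such that for each name $g$ there is $i_0\in S$ with $\Vdash\lnot(c_iRg)$ for all $i\ge i_0$.
\end{itemize}
We write the subscript $\bb$ for the relation $\le^*$, and $\sfr$ for the relation ``$x$ does not split the infinite set $y$''.
\end{definition}

The following is immediate for $\mathfrak x\in\{\bb,\sfr\}$. If $S$ is ${<}\kappa$-directed, then $\COB_{\mathfrak x}(P,S)$ implies $\Vdash\mathfrak x\ge\kappa$. And $\LCU_{\mathfrak x}(P,S)$ implies $\Vdash\mathfrak x\le\cf(S)$.

\begin{definition}
Let $\alpha>\theta$ be regular. The ``averages'' property $\AVG(P,\alpha)$ says that $P$ is the increasing union of complete subalgebras $(P^\nu)_{\nu<\alpha}$ with the following property. For each $\nu$ and each sequence $(x_i)_{i<\theta}$ of $P^\nu$-names for infinite sets, there is a $P$-name $x$ for an infinite set such that for all $P^\nu$-names $y$,
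\[
\Vdash\text{``if $y\cap x_i$ is infinite for at most one $i$, then $y\cap x$ is finite''.}
\]
\end{definition}

\begin{lemma}\label{l:avg}
If $\AVG(P,\alpha)$ holds, then $P$ forces:
\begin{itemize}
\item[$(\dagger)$] Let $\mathcal X,\mathcal Y\subseteq[\omega]^\omega$ with $|\mathcal X|\ge\theta$ and $|\mathcal Y|<\alpha$. Then there is an infinite $x$ that is almost disjoint from each $y\in\mathcal Y$ which has infinite intersection with at most one member of $\mathcal X$.
\end{itemize}
In particular, no mad family has size in $[\theta,\alpha)$.
\end{lemma}
\begin{proof}
Names for $\theta$ different members of $\mathcal X$ and for all members of $\mathcal Y$ lie in a single $P^\nu$. For the last claim take $\mathcal X=\mathcal Y$.
\end{proof}

The first two items of the next lemma are from~\cite[Sec.~1]{GKMS}. As usual, $\chi$ is a sufficiently large regular cardinal.

\begin{lemma}\label{l:sub}
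Let $N\preccurlyeq H(\chi)$ be closed under $\theta$-sequences, with $P,S,\alpha\in N$ and $\alpha\subseteq N$.
\begin{enumerate}
\item $P\cap N$ is a complete subalgebra of $P$. Its names for reals are exactly the $P$-names for reals that belong to $N$.
\item $\COB_R(P,S)$ implies $\COB_R(P\cap N,S\cap N)$, and likewise for $\LCU$.
\item $\AVG(P,\alpha)$ implies $\AVG(P\cap N,\alpha)$.
\item If $P$ forces $\af\le\alpha$, then so does $P\cap N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the ccc, the join of a subset of $P\cap N$ is the join of a countable subset, and this subset is in $N$. Names for reals are countable objects.

(2) Take the witnessing sequence in $N$. For a name in $N$, elementarity gives $i_0\in N$. Borel statements are absolute between the two extensions.

(3) Take $(P^\nu)_{\nu<\alpha}$ in $N$ and use the algebras $P^\nu\cap N$. A $\theta$-sequence of names from one of them is in $N$, so a suitable $x$ exists in $N$.

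(4) $N$ contains a sequence of $\alpha$ names that is forced to enumerate a mad family. All these names are in $N$. So the family belongs to the smaller extension, and it is mad there.
\end{proof}

\section{Iterations given by topologies}\label{s:top}

A Mathias condition is determined by the set of stems of its extensions. We present all iterands in this way, allowing stems with several coordinates.

A \emph{homomorphism} of Boolean algebras is only required to preserve the finite operations. We apply homomorphisms to Boolean-valued functions, in particular to names, by composition. If $B$ is a complete subalgebra of $B'$, then $h_B(b)$ is the least element of $B$ above $b\in B'$.

A \emph{stem} on a set $L$ of \emph{coordinates} is a finite partial function from $L$ to $2^{<\omega}$. The set $\Fn(L)$ of stems is ordered by inclusion of functions. For a forcing $B$, let $\FF(B,L)$ be the set of order preserving maps $Y:\Fn(L)\to B$ that have a \emph{support}, i.e., a countable $Z\subseteq L$ with $Y(u)=Y(u\re Z)$ for all $u$. One can think of $Y$ as a name for a set of stems.

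We order $\FF(B,L)$ pointwise, and identify $B$ with the constant maps. If $L\subseteq L'$, we regard maps on $\Fn(L)$ as maps on $\Fn(L')$, via $u\mapsto u\re L$. Finite meets and countable joins in $\FF(B,L)$ are pointwise.

\begin{lemma}
Every family $(Y_k)_k$ in $\FF(B,L)$ has a join $Y$. For every support $Z$ of $Y$,
\begin{equation}\label{e:join}
Y(u)=\bigvee\{Y_k(v): k\text{ arbitrary},\ v\re Z=u\re Z\}.
\end{equation}
Finite meets distribute over joins. Joins do not change if we enlarge $L$, or replace $B$ by a forcing that contains it as a complete subalgebra.
\end{lemma}
\begin{proof}
For countable $Z$, let $Y_Z(u)$ be the right side of~\eqref{e:join}. Then $Y_Z$ is the least upper bound with support $Z$, and it decreases as $Z$ grows. By the ccc, for each $u$ some $Z_u$ gives the least value of $Y_Z(u)$. Choose a countable $Z$ that contains $Z_u$ for all $u\in\Fn(Z)$. For countable $Z'\supseteq Z$ we get
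\[Y_Z(u)=Y_Z(u\re Z)=Y_{Z'}(u\re Z)\le Y_{Z'}(u),\]
so $Y_{Z'}=Y_Z$. Hence $Y_Z$ is the join, and~\eqref{e:join} follows. The other claims follow from~\eqref{e:join}, using a common support of the maps involved.
\end{proof}

A \emph{topology} over $B$ on $L$ is a set $\tau$ with $B\subseteq\tau\subseteq\FF(B,L)$ that is closed under finite meets and all joins. Its members are \emph{open}, and $\Int Y$ is the largest open element below $Y$. Let $B*\tau$ be the completion of the poset $\tau\setminus\{0\}$, and let $|O|\in B*\tau$ be the \emph{value} of $O\in\tau$.

By distributivity, the value map preserves finite meets and all joins. So it is onto, and it embeds $B$ as a complete subalgebra. Only $0$ has value $0$. Hence
\begin{equation}\label{e:h}
h_B|O|=\bigvee_u O(u).
\end{equation}
For $b\in B*\tau$, let $b^\circ$ be the largest open element with value $b$. The algebra $B*\tau$ is ccc. Indeed, given uncountably many $O_k\ne0$, pick $u_k$ with $O_k(u_k)\neq 0$. Uncountably many $u_k$ are pairwise compatible, and among these two of the $O_k(u_k)$ are compatible.

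\begin{definition}
An \emph{iteration} $B$ of length $\sigma$ consists of algebras $(B_\gamma)_{\gamma\le\sigma}$, disjoint sets $(L_\gamma)_{\gamma<\sigma}$, and topologies $\tau_\gamma$ over $B_\gamma$ on $L_\gamma$. We require $B_0=\{0,1\}$ and $B_{\gamma+1}=B_\gamma*\tau_\gamma$. At limits we take the completion of the union. We write $h_\gamma$ for $h_{B_\gamma}$, and ``$B$-name'' for ``$B_\sigma$-name''.

We write $B\le C$ if for all $\gamma$, $B_\gamma$ is a complete subalgebra of $C_\gamma$, $L^B_\gamma\subseteq L^C_\gamma$, and $\tau^B_\gamma\subseteq\tau^C_\gamma$ with the same values. We write $B\sqsubseteq C$ if moreover each $Y\in\FF(B_\gamma,L^B_\gamma)$ has the same interior in both topologies.
\end{definition}

These relations are transitive. They always refer to specific embeddings, which we write as inclusions. If $B\le C$, then
\begin{equation}\label{e:corr}
h_\gamma\text{ computed in $C$ extends $h_\gamma$ computed in $B$.}
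\end{equation}
This follows by induction on the level of the argument. Use~\eqref{e:h} at successors, and at limits the fact that projections preserve joins.

Let $B$ be a complete subalgebra of $B'$ and $L\subseteq L'$. For $Y\in\FF(B',L')$ define $pY\in\FF(B,L)$ by
\[pY(u)=\bigvee\{h_B(Y(v)):v\re L=u\}.\]
For any map $W:\Fn(L)\to B$, with or without a support,
\begin{equation}\label{e:adj}
Y\le W\text{ iff }pY\le W.
\end{equation}
So $p$ preserves joins. Also $p(O\wedge Y)=O\wedge pY$ for $O\in\FF(B,L)$. Let $\tau\subseteq\tau'$ be topologies over $B$ on $L$ and over $B'$ on $L'$, respectively. By~\eqref{e:adj},
\begin{equation}\label{e:exact}
\text{their interiors agree on $\FF(B,L)$ iff $p$ maps $\tau'$ into $\tau$.}
\end{equation}

Finally we describe generic reals. Let $l\in L_\gamma$, $s\in2^{<\omega}$, and let $x$ be a $B_\gamma$-name. Define $[s,x]_l\in\FF(B_\gamma,L_\gamma)$ by
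\[
[s,x]_l(u)=\bigwedge\{x(n): |s|\le n<|u(l)|,\ u(l)(n)=1\}
\]
if $l\in\dom u$ and $s\subseteq u(l)$, and by $[s,x]_l(u)=0$ otherwise. Put $[s]_l=[s,\omega]_l$. We say that $l$ \emph{carries} the real $r\subseteq\omega$ if each $[s]_l$ is open with value $\bv{s\subseteq r}$. (We identify sets with characteristic functions.) This persists in $\le$-extensions.

In this case, if $b\in B_\gamma$ and $b\wedge[s,x]_l$ is open, then its value forces $r\setminus|s|\subseteq x$. Since $\bigvee_s[s,x]_l=[\emptyset]_l$, we get:
\begin{equation}\label{e:sub}
\text{If $b\wedge[s,x]_l$ is open for all $s$, then $b\Vdash r\subseteq^*x$.}
\end{equation}
We call $l$ \emph{decisive} if for each $B_\gamma$-name $x$ there is $b\in B_\gamma$ such that $b\wedge[s,x]_l$ and $\lnot b\wedge[s,\omega\setminus x]_l$ are open for all $s$. A real carried by a decisive coordinate in $L_\gamma$ is not split by any set in $V^{B_\gamma}$.

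\section{Limits and amalgamation}\label{s:lim}

Let $C$ and $C^\pi$, for $\pi\in\Pi$, be iterations with the same length $\sigma$ and the same coordinates. Let $A$ be a subalgebra of $\prod_\pi C^\pi_\sigma$, and put $A_\gamma=A\cap\prod_\pi C^\pi_\gamma$. Consider homomorphisms
\[\rho=(\rho_\pi)_\pi:C_\sigma\to A\qquad\text{and}\qquad E:A\to C_\sigma.\]
Operations on $\Pi$-sequences are performed in each factor. For a sequence $q=(q_\pi)_\pi$ with $q_\pi\in\FF(C^\pi_\gamma,L_\gamma)$, let $q(u)=(q_\pi(u))_\pi$. Let $Eq$ be the map $u\mapsto E(q(u))$, which need not have a support. For $Y\in\FF(C_\gamma,L_\gamma)$ put
\[Y^*=(\Int\rho_\pi Y)_\pi.\]

\begin{definition}
$C$ is a \emph{partial limit} of $(C^\pi)_\pi$ via $A,\rho,E$ if for all $\gamma$:
\begin{itemize}
\item[(L1)] $E\rho$ is the identity, $\rho[C_\gamma]\subseteq A_\gamma$, $E[A_\gamma]\subseteq C_\gamma$, and $A$ is closed under $h_\gamma$.
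\item[(L2)] For $Y\in\FF(C_\gamma,L_\gamma)$, all $Y^*(u)$ are in $A$. If $Y$ is \emph{inherited}, i.e., $Y\le EY^*$, then $Y$ is open and $|Y^*|\le\rho|Y|$.
\item[(L3)] For $a\in A_{\gamma+1}$, all $a^\circ(u)$ are in $A$. If $O\in\tau^C_\gamma$ and $O\le Ea^\circ$, then $|O|\le Ea$.
\end{itemize}
$C$ is a \emph{limit} if $A$ is the full product. In this case we call $S\subseteq\Pi$ \emph{large} if $E$ maps its characteristic function to $1$. The large sets form an ultrafilter.
\end{definition}

Constants are inherited. Since $(Y\wedge Y')^*=Y^*\wedge Y'^*$, finite meets of inherited elements are inherited. In a limit, the following holds for every sequence $q$ of open elements:
\begin{itemize}
\item[(L2$'$)] If $q\le\rho Y$ and $Y\le Eq$, then $Y$ is open and $|q|\le\rho|Y|$.
\item[(L3$'$)] If $O$ is open and $O\le Eq$, then $|O|\le E|q|$.
\end{itemize}
Indeed, $q\le Y^*$ in the first case, and $q\le|q|^\circ$ in the second.

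We will often use that two homomorphisms $f\le g$ are equal, as one sees by taking complements.

\begin{lemma}\label{l:piece}
Let $C$ be a limit of $(C^\pi)_{\pi\in\Pi}$, and let $S$ be large.
\begin{enumerate}
\item $C$ is a limit of $(C^\pi)_{\pi\in S}$, with the same maps $\rho_\pi$.
\item Assume $X\le C^\pi$ for all $\pi\in S$. Then $X\le C$ via $x\mapsto E\bar x$, where $\bar x$ is any sequence equal to $x$ on $S$. For $\pi\in S$, $\rho_\pi$ is the identity on $X$.
\item A coordinate that is decisive in all $C^\pi$ is decisive in $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) holds because $Ea$ depends only on $a\re S$.

(2) We may assume $S=\Pi$. Put $ex=E\bar x$. We show by induction on $\gamma$ that $\rho ex=\bar x$ for $x\in X_\gamma$. Assume this for $\gamma$, and let $O\in\tau^X_\gamma$. The constant sequence $\bar O$ satisfies $\bar O=\rho eO$ and $eO=E\bar O$. By (L2$'$), $eO$ is open and $|\bar O|\le\rho|eO|$. Applying $E$ gives $e|O|\le|eO|$, and (L3$'$) gives the converse. So $e$ respects values, and $\rho ex\ge\bar x$ on $X_{\gamma+1}$. At a limit level, $x$ is a join of earlier elements, in $X$ and hence in each $C^\pi$. So again $\rho ex\ge\bar x$. In both cases equality follows.

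Thus $e$ is injective. If $\bigvee_kx_k=1$ in $X$ and $c$ is disjoint from all $ex_k$, then $\rho c=0$, so $c=0$. Hence $e$ is complete.

(3) Given $x$, let $b_\pi$ be as required for $\rho_\pi x$, and let $b=E((b_\pi)_\pi)$. For $Y=b\wedge[s,x]_l$, the element $b_\pi\wedge\rho_\pi Y$ is open. So $EY^*\ge b\wedge Y=Y$, and $Y$ is open. The same works for $\lnot b$ and $\omega\setminus x$.
\end{proof}

We construct homomorphisms by a form of Sikorski's extension theorem.

\begin{lemma}\label{l:sik}
Let $A,C$ be Boolean algebras, $C$ complete. Let $R\subseteq A\times C$ contain $(1,1)$ and be closed under meets, and assume that $(0,c)\in R$ implies $c=0$. Then there is a homomorphism $f:A\to C$ with $f(a)\ge c$ for all $(a,c)\in R$.
\end{lemma}
\begin{proof}
$C$ forces that $\{a:(\exists c\in\dot G)\,(a,c)\in R\}$ generates a proper filter. Let $\dot U$ name an ultrafilter extending it, and put $f(a)=\bv{a\in\dot U}$.
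\end{proof}

If $R$ contains the graph of a homomorphism defined on a subalgebra, then $f$ extends that homomorphism.

\begin{lemma}\label{l:ext}
Let $C$ be a partial limit of $(C^\pi)_\pi$ via $A,\rho,E$. Let $C^\pi\sqsubseteq D^\pi$, where all $D^\pi$ have the same coordinates. Then there is a limit $D$ of $(D^\pi)_\pi$, via maps $\rho'\supseteq\rho$ and $E'\supseteq E$, such that $C\sqsubseteq D$.
\end{lemma}
\begin{proof}
We construct $D_\gamma$, together with $\rho'$ on $D_\gamma$ and $E'$ on $\prod_\pi D^\pi_\gamma$, by recursion. At level $0$ we extend the two-valued homomorphism $E\re A_0$ to $\mathcal P(\Pi)$.

Assume that level $\gamma$ is done. For $Y\in\FF(D_\gamma,L^D_\gamma)$ put $Y^\#=(\Int\rho'_\pi Y)_\pi$, computed in the $D^\pi$. Let $H$ be the set of all $Y$ with $Y\le E'Y^\#$. Write $\tau=\tau^C_\gamma$, and let $p$ be the projection to $\FF(C_\gamma,L^C_\gamma)$.

Let $Y\in H$. Since $Y\le pY$ and $C^\pi\sqsubseteq D^\pi$, we have $Y^\#\le(pY)^*$. Hence $Y\le E(pY)^*$, and $pY\le E(pY)^*$ by~\eqref{e:adj}. So (L2) for $C$ gives
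\begin{equation}\label{e:key}
pY\in\tau\quad\text{and}\quad|Y^\#|\le\rho|pY|.
\end{equation}

\textbf{The topology.} Let $\tau'$ consist of the joins of elements $O\wedge Y$ with $O\in\tau$ and $Y\in H$. This is a topology, and we put $D_{\gamma+1}=D_\gamma*\tau'$. By~\eqref{e:key}, $p$ maps $\tau'$ into $\tau$. So interiors agree, by~\eqref{e:exact}. If $W\in\tau'$, $O\in\tau$ and $0\ne O\le pW$, then $O\wedge W\ne0$. So $C_{\gamma+1}$ is a complete subalgebra of $D_{\gamma+1}$.

\textbf{The map $\rho'$.} Apply Lemma~\ref{l:sik} to the pairs
\[\bigl(c\wedge|Y|,\ \rho c\wedge|Y^\#|\bigr),\qquad c\in C_{\gamma+1},\ Y\in H.\]
If $c\wedge|Y|=0$, then $c^\circ\wedge Y=0$, where $c^\circ$ is computed in $C$. So $c^\circ\wedge pY=0$, and $\rho c\wedge|Y^\#|=0$ by~\eqref{e:key}. Thus the lemma applies. The resulting $\rho'$ extends $\rho\re C_{\gamma+1}$ (take $Y=1$) and $\rho'\re D_\gamma$ (take $Y$ constant). It satisfies (L2).

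\textbf{The map $E'$.} Apply Lemma~\ref{l:sik} to the pairs
\[\bigl(a\wedge|q|,\ Ea\wedge|O|\bigr),\]
where $a\in A_{\gamma+1}$, $q$ is a sequence of open elements of the $D^\pi$, $O\in\tau'$, and $O\le E'q$. Assume $a\wedge|q|=0$. We compute ${}^\circ$ in the $C^\pi$. The projection of $q_\pi$ is open in $C^\pi$ by~\eqref{e:exact}, and it is disjoint from $a_\pi^\circ$. Hence $q\le(\lnot a)^\circ$. It follows that $O\le E(\lnot a)^\circ$, and so $pO\le E(\lnot a)^\circ$. Now (L3) for $C$ gives $|O|\le|pO|\le\lnot Ea$, as required.

The resulting $E'$ extends $E\re A_{\gamma+1}$ and the previous $E'$, and satisfies (L3). We have $E'\rho'd\ge d$ for all $d$ of the form $c\wedge|Y|$. These are dense, so $E'\rho'$ is the identity.

\textbf{Limit levels.} Let $\gamma$ be a limit. If $\beta<\gamma$ and $0\neq d\in D_\beta$, then by~\eqref{e:corr} every nonzero element of $\bigcup_{\delta<\gamma}C_\delta$ below $h_{C_\beta}(d)$ meets $d$. So $C_\gamma$ is a complete subalgebra of $D_\gamma$.

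For $\rho'$ use the pairs $(c\wedge d,\rho c\wedge\rho'd)$ with $c\in C_\gamma$, $d\in D_\beta$ and $\beta<\gamma$. If $c\wedge d=0$, then $h_\beta c\wedge d=0$ and $h_\beta c\in C_\beta$, so $\rho c\wedge\rho'd\le\rho'(h_\beta c\wedge d)=0$. For $E'$ use the pairs $(a\wedge a',Ea\wedge E'a')$ with $a\in A_\gamma$ and $a'\in\prod_\pi D^\pi_\beta$. The same argument applies, as $h_\beta a\in A_\beta$. Again $E'\rho'$ is the identity by density.
\end{proof}

A limit is \emph{free at $\gamma$} if $\tau_\gamma$ consists of the joins of inherited elements, and \emph{free} if this holds for all $\gamma$.

\begin{cor}\label{c:free}
Let $(D^\pi)_{\pi\in\Pi}$ be iterations with the same coordinates.
\begin{enumerate}
\item Every ultrafilter on $\Pi$ is the family of large sets of some free limit $D$. A limit constructed up to some level can be continued freely.
\item If $D$ is a free limit and $X\sqsubseteq D^\pi$ for a large set of $\pi$, then $X\sqsubseteq D$.
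\end{enumerate}
\end{cor}
\begin{proof}
(1) Run the previous recursion with $C$ and all $C^\pi$ trivial (without coordinates), and with $E$ given by the ultrafilter.

(2) Let $W\in\FF(X_\gamma,L^X_\gamma)$, and let $Y\le W$ be inherited. Then $Y^*_\pi\le\Int^XW$ for a large set of $\pi$. So $Y\le\Int^XW$.
\end{proof}

\begin{definition}
The iterations \emph{derived from} $B$ are defined inductively: $B$ is one, and so is any limit of iterations derived from $B$.

For \emph{weakly derived} we also allow partial limits $C$, provided $B\le C$ and each $\rho_\pi$ is the identity on $B$. (For limits this is automatic by Lemma~\ref{l:piece}.)

A derivation determines a set of \emph{retractions} $C_\sigma\to B_\sigma$. For $B$ itself we take the identity. For a (partial) limit we take all $f\circ\rho_\pi$, where $f$ is a retraction of $C^\pi$.
\end{definition}

Being derived is transitive. By induction, every retraction is a homomorphism that fixes $B$, and each $c\ne0$ has a retraction $f$ with $fc\ne0$.

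\begin{theorem}\label{t:amal}
Let $C$ be weakly derived from $B$, and let $B\sqsubseteq B'$. Then there is $C'$ derived from $B'$ such that $C\sqsubseteq C'$, the two embeddings of $B$ into $C'$ agree, and each retraction of $C'$ extends a retraction of $C$.
\end{theorem}
\begin{proof}
We use induction on the derivation. For $B$ itself take $B'$. For a partial limit, apply the induction hypothesis to each factor, and then Lemma~\ref{l:ext}. The two images of $b\in B_\sigma$ are $E\bar b$ and $E'\bar b$, which are equal.
\end{proof}

\section{Ultrapowers of iterations}\label{s:ult}

Let $j:V\to M$ be the ultrapower embedding by a nonprincipal $\theta$-complete ultrafilter on $\theta$. It makes an iteration longer. To restore the length we merge intervals into single steps.

Let $B$ be an iteration, $\beta<\eta\le\sigma$, and write $L_{[\beta,\eta)}=\bigcup_{\beta\le\gamma<\eta}L_\gamma$. For $Y\in\FF(B_\beta,L_{[\beta,\eta)})$ we try to define $Y^\gamma\in\FF(B_\gamma,L_{[\gamma,\eta)})$ for $\beta\le\gamma\le\eta$:
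\begin{itemize}
\item $Y^\beta=Y$.
\item For $u\in\Fn(L_{[\gamma+1,\eta)})$, the \emph{section} $Y^\gamma_u$ is the map $w\mapsto Y^\gamma(w\cup u)$ on $\Fn(L_\gamma)$. If all sections are in $\tau_\gamma$, put $Y^{\gamma+1}(u)=|Y^\gamma_u|$. Otherwise stop.
\item For limit $\gamma$ put $Y^\gamma(u)=\bigvee_{\beta\le\delta<\gamma}Y^\delta(u)$.
\end{itemize}
The last join is increasing, since $O(\emptyset)\le|O|$ for open $O$. Any support of $Y$ supports $Y^\gamma$. Let $\tau_{\beta\eta}$ be the set of those $Y$ for which $Y^\eta$ is defined.

\begin{lemma}\label{l:merge}
$\tau_{\beta\eta}$ is a topology, and $B_\beta*\tau_{\beta\eta}=B_\eta$ with $|Y|=Y^\eta(\emptyset)$.
\end{lemma}
\begin{proof}
By induction, $Y\mapsto Y^\gamma$ preserves constants and finite meets. By induction and~\eqref{e:h}, for $\delta\le\gamma$,
\begin{equation}\label{e:hh}
h_\delta(Y^\gamma(u))=\bigvee\{Y^\delta(w\cup u):w\in\Fn(L_{[\delta,\gamma)})\}.
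\end{equation}
In particular, $Y^\eta=0$ only if $Y=0$.

Next let $Y=\bigvee_kY_k$, with all $Y_k^\gamma$ defined. We show that $Y^\gamma$ is defined and equals $\bigvee_kY_k^\gamma$. In the step from $\gamma$ to $\gamma+1$, let $Z$ be any support of $Y$. Then
\[Y^\gamma_u=\bigvee\{(Y^\gamma_k)_v:k\text{ arbitrary},\ v\re Z=u\re Z\}.\]
Indeed, the right side is below the left, and as $u$ varies it defines an element of $\FF(B_\gamma,L_{[\gamma,\eta)})$ above all $Y_k^\gamma$. So the sections are open. Now take values, and apply~\eqref{e:join} with a $Z$ that also supports $\bigvee_kY_k^{\gamma+1}$.

For limit $\gamma$ let $W=\bigvee_kY^\gamma_k$, so $W\le Y^\gamma$. If $W\ne Y^\gamma$, there are $u$, $\delta<\gamma$ and $0\ne b\in B_\delta$ with $b\le Y^\delta(u)$ and $b\wedge W(u)=0$. Let $Z$ support $Y$ and $W$. By~\eqref{e:join}, $b$ meets some $Y_k^\delta(w\cup v)$ with $w\in\Fn(L_{[\delta,\gamma)})$, $v\in\Fn(L_{[\gamma,\eta)})$ and $v\re Z=u\re Z$. By~\eqref{e:hh}, $b$ meets $Y_k^\gamma(v)\le W(u)$, a contradiction.

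Finally we show that every $W\in\FF(B_\gamma,L_{[\gamma,\eta)})$ is of the form $Y^\gamma$. At a successor, apply the induction hypothesis to the element whose sections are the $W(u)^\circ$. At a limit, the ccc shows that $W$ is a countable join of elements $W_n$, each with values in a single $B_{\delta_n}$, $\delta_n<\gamma$. Choose $Y_n$ with $Y_n^{\delta_n}=W_n$. Then $Y_n^\gamma=W_n$, and we take the join of the $Y_n$.

So $Y\mapsto Y^\eta(\emptyset)$ maps $\tau_{\beta\eta}\setminus\{0\}$ onto $B_\eta\setminus\{0\}$, and preserves order and incompatibility.
\end{proof}

From now on $\sigma>\theta$ is regular, so $j(\sigma)=\sup j[\sigma]$. Since $M$ is closed under $\theta$-sequences, a complete ccc algebra of $M$ is one in $V$, and $\FF$ is computed correctly in $M$. A topology of $M$ is closed under all joins in $V$, because every element has an interior. So an iteration in $M$ is an iteration in $V$.

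Put $\gamma'=\sup\{j(\beta)+1:\beta<\gamma\}$. An iteration $K$ of length $j(\sigma)$ has a \emph{coarsening} of length $\sigma$, with the algebras $K_{\gamma'}$ and the topologies $\tau_{\gamma',j(\gamma)+1}$. For $B$ of length $\sigma$, let $B^+$ be the coarsening of $j(B)$. We identify elements and coordinates of $B$ with their $j$-images.

\begin{lemma}\label{l:ult}
\begin{enumerate}
\item $B\sqsubseteq B^+$. If $B\le C$, then $B^+\le C^+$, and these embeddings commute.
\item If $\gamma$ is a successor and $l\in L_\gamma$ is decisive in $B$, then it is decisive in $B^+$.
\item If $C$ is derived from $B$ with set of retractions $\mathcal R$, then $C^+$ is weakly derived from $B^+$ with set of retractions $j(\mathcal R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) $j$ preserves countable joins. So by induction and the ccc it embeds $B_\gamma$ completely into $j(B)_{\gamma'}$. Let $Y\in\FF(B_\gamma,L_\gamma)$. As $Y$ has a countable support, it is identified with $j(Y)$. We have $Y^\delta=Y$ for $\gamma'\le\delta\le j(\gamma)$. So if $Y$ is open in $B$, it is open in $B^+$ with the same value.

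Let $W\le Y$ be open in $B^+$. Then $W^{j(\gamma)}$ is in $j(\tau_\gamma)$ and below $Y$. So it is below $j(\Int Y)=\Int Y$. By~\eqref{e:hh}, $W\le\Int Y$. The second claim follows from elementarity.

(2) Here $\gamma'=j(\gamma)$, so nothing is merged, and we can use elementarity.

(3) The $j$-image of the derivation is a well-founded derivation in $M$. It suffices to show that if $K$ is a limit of $(K^\pi)_\pi$ in $M$, then the coarsening of $K$ is a partial limit of the coarsenings of the $K^\pi$. We use the same $\rho$ and $E$, and let $A$ be the product computed in $M$. Then (L1) is clear.

Fix one of the merged intervals $[\beta,\eta)$. The merged topologies are defined in $M$, uniformly in $\pi$. So the sequences $Y^*$ and $a^\circ$ are in $M$, and we can argue there.

For (L3), let $q=a^\circ$ and let $O\le Eq$ be open. Then $O^\gamma\le Eq^\gamma$ for all $\gamma\in[\beta,\eta]$. At successors this is (L3$'$) applied to the sections, and at limits it follows from monotonicity of $E$. The case $\gamma=\eta$ is (L3).

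For (L2), let $q=Y^*$ and $Y\le Eq$. We show that $Y^\gamma$ is defined and
\[q^\gamma\le\rho Y^\gamma,\qquad Y^\gamma\le Eq^\gamma.\]
At successors, (L2$'$) shows that the sections of $Y^\gamma$ are open and gives the first inequality. Then (L3$'$) gives the second. At limits both follow from monotonicity of $\rho$ and $E$. The case $\gamma=\eta$ is (L2).
\end{proof}

\section{The preparatory forcing}\label{s:pre}

We first show how to add one member of the mad family. For $\A\subseteq\mathcal P(\omega)$, let $I(\A)$ be the ideal generated by $\A$ and the finite sets.

Let $\A$ be a set of $B$-names and $a$ a $C$-name. A derivation of $C$ from $B$ is \emph{good for $(a,\A)$} if $\Vdash\omega\setminus fa\in I(\A)$ for each of its retractions $f$. This replaces the diagonalization property of~\cite{BF}, and it has the same consequence:

\begin{lemma}\label{l:good}
If there is such a derivation and $x$ is a $B$-name, then it is forced that $x\in I(\A)$ or $x\cap a$ is infinite.
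\end{lemma}
\begin{proof}
Otherwise there are $n$ and a nonzero $c\le b=\bv{x\notin I(\A)}$ such that $c\wedge x(k)\wedge a(k)=0$ for all $k\ge n$. Take a retraction $f$ with $fc\ne0$. As $f$ fixes $B$, we have $fc\le b$ and $fc\Vdash x\cap fa\subseteq n$. This contradicts $\omega\setminus fa\in I(\A)$.
\end{proof}

Step $\xi$ of an iteration is a \emph{Cohen step} if $L_\xi=\{l,m\}$ and $\tau_\xi$ is generated by the elements $[s]_l$. So $l$ carries a Cohen real and $m$ is unused. Here $Y$ is open iff
\[Y(u)\le Y(v)\text{ whenever }l\notin\dom u\text{ or }u(l)\subseteq v(l).\]
If all factors of a limit have a Cohen step at $\xi$ and the limit is free at $\xi$, then it has a Cohen step there as well. Indeed, each $[s]_l$ is inherited, and an inherited $Y$ equals $EY^*$, so it satisfies the displayed condition.

\begin{lemma}\label{l:row}
Assume that $B$ has a Cohen step at $\xi$, and let $\A$ be a set of $B_\xi$-names. There are a limit $C$ of copies of $B$, free at all $\gamma\ne\xi$, and a $C_{\xi+1}$-name $a$ with the following properties: $a$ is forced to be almost disjoint from all members of $\A$, and the derivation is good for $(a,\A)$.
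\end{lemma}
\begin{proof}
Let $\Pi=\omega\times[\A]^{<\omega}$, and take an ultrafilter containing all cones of this directed set. Construct the free limit up to level $\xi$. By induction, the inherited elements are exactly the open elements of $B$. So $C_\xi=B_\xi$, and each $\rho_\pi$ is the identity there.

Let $r$ be the Cohen real carried by $l$. Fix an enumeration of $2^{<\omega}$, and let $t_n$ name its element with index $\min(r\setminus n)-n$. For $\pi=(n,F)$, let $a_\pi$ name the set that agrees with $t_n$ below $|t_n|$ and with $\omega\setminus\bigcup F$ from there on.

A \emph{promise} is a finite set $z$ of pairs $(s,F)$ with $s\in2^{<\omega}$ and $F\in[\A]^{<\omega}$. Put
\begin{align*}
Q_z&=\bigwedge_{(s,F)\in z}[s,\omega\setminus\textstyle\bigcup F]_m,\\
z_\pi&=\bigwedge_{(s,F)\in z}\bv{s\subseteq a_\pi\text{ and }a_\pi\cap\textstyle\bigcup F\subseteq|s|}\in B_{\xi+1}.
\end{align*}
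Let $\tau^C_\xi$ consist of the joins of elements $O\wedge Q_z$ with $O\in\tau^B_\xi$.

\textbf{The map $\rho$.} Apply Lemma~\ref{l:sik} to the pairs
\[\bigl(|O\wedge Q_z|^C,\ (|O|^B\wedge z_\pi)_\pi\bigr),\qquad O\in\tau^B_\xi.\]
Assume $|O|^B\wedge z_\pi\ne0$. Choose $t\in2^{<\omega}$, longer than all strings in $z$, such that this element meets $\bv{t\subseteq a_\pi}$. Then $|O|^B$ meets $b=Q_z(\{(m,t)\})\in B_\xi$. By~\eqref{e:h}, $b$ meets some $O(u)$, and we may assume $u(m)=t$. So $O\wedge Q_z\ne0$, as required.

\textbf{The map $E$.} Apply Lemma~\ref{l:sik} to the pairs
\[\bigl((|q_\pi|\wedge z_\pi)_\pi,\ |O\wedge Q_z|^C\bigr),\]
where $q$ is a sequence in $\tau^B_\xi$, $O\in\tau^C_\xi$ and $O\le Eq$. Assume $b=(O\wedge Q_z)(u)\ne0$. We may assume $\dom u=\{l,m\}$. Since $b\le E(q(u))$, we have $b\wedge q_\pi(u)\ne0$ for a large set of $\pi$. Choose such a $\pi=(n,F)$ with $n\ge|u(l)|$ and with $F$ containing all names that occur in $z$. There is $s\supseteq u(l)$ such that $[s]_l$ forces $t_n=u(m)$. Then $b\wedge q_\pi(u)\wedge|[s]_l|$ is nonzero and below $|q_\pi|\wedge z_\pi$, as required.

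Both maps extend those of level $\xi$, and (L3) holds by construction. The inherited elements are again those of $\tau^B_\xi$, so (L2) holds. Constant sequences $q$ show that $E\rho c\ge c$ for a dense set of $c$. So $E\rho$ is the identity. We continue freely above $\xi$.

Appending zeros to $u(m)$ does not decrease $(O\wedge Q_z)(u)$ for $O\in\tau^B_\xi$. So $m$ carries a real $a$. By~\eqref{e:sub}, $a$ is almost disjoint from the members of $\A$. Finally, $\rho_\pi\bv{s\subseteq a}\ge\bv{s\subseteq a_\pi}$ for all $s$. So $\rho_\pi a=a_\pi$, whose complement is in $I(\A)$.
\end{proof}

\begin{theorem}\label{t:pre}
Let $\theta<\kappa\le\alpha<\sigma$ be regular, with $\alpha^\theta=\alpha$. There is a ccc forcing $P$ such that:
\begin{itemize}
\item[(a)] $\AVG(P,\alpha)$ holds, and $P$ forces $\af\le\alpha$.
\item[(b)] $\COB_\sfr(P,\sigma)$ and $\LCU_\sfr(P,\sigma)$ hold.
\item[(c)] $\COB_\bb(P,\kappa\times\sigma)$ and $\LCU_\bb(P,\kappa)$ hold.
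\end{itemize}
Hence $P$ forces $\bb=\kappa$, $\af=\alpha$ and $\sfr=\sigma$.
\end{theorem}
\begin{proof}
We start with an iteration $B^{0,0}$ of length $\sigma$. For $\gamma<\kappa$ it has a Cohen step on $\{l_\gamma,m_\gamma\}$. For $\gamma\ge\kappa$ it has Mathias forcing with a nonprincipal ultrafilter $\dot U_\gamma$. That is, $L_\gamma=\{l_\gamma\}$, and $\tau_\gamma$ is generated by the elements $\bv{x\in\dot U_\gamma}\wedge[s,x]_{l_\gamma}$. By the usual density argument each $l_\gamma$ carries an infinite set $r_\gamma$, and $l_\gamma$ is decisive for $\gamma\ge\kappa$. Let $\Gamma$ be the set of successor ordinals between $\kappa$ and $\sigma$. Fix a partition $(e_n)_{n\in\omega}$ of $\omega$ into infinite sets.

We construct a commuting system of iterations $B^{\nu,\xi}$ for $\nu<\alpha$ and $\xi<\kappa$, and $B^{0,\xi+1}$-names $a_\xi$. Along with these we define sets of $B^{\nu,\xi}$-names by
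\[
\A^{0,\xi}=\{e_n:n\in\omega\}\cup\{a_\zeta:\zeta<\xi\},\qquad
\A^{\nu,\xi}=\bigcup_{\iota<\nu}j(\A^{\iota,\xi})\quad\text{for }\nu>0.
\]
We require:
\begin{enumerate}
\item $B^{\nu,\xi}$ is derived from $B^{\nu,\zeta}$ for $\zeta<\xi$. In particular, the coordinates depend only on $\nu$.
\item $(B^{\iota,\xi})^+\sqsubseteq B^{\nu,\xi}$ for $\iota<\nu$. These embeddings are part of the commuting system.
\item $l_\gamma$ is decisive in $B^{\nu,\xi}$ for all $\gamma\in\Gamma$.
\item Some derivation of $B^{\nu,\xi+1}$ from $B^{\nu,\xi}$ is good for $(a_\xi,\A^{\nu,\xi})$.
\end{enumerate}
All free limits below are indexed by directed sets, and we always make the cones large.

\textbf{The case $\nu=0$.} We maintain that $B^{0,\xi}$ has Cohen steps throughout $[\xi,\kappa)$, and that $a_\zeta$ is a name of level $\zeta+1$. We obtain $B^{0,\xi+1}$ and $a_\xi$ from Lemma~\ref{l:row}, applied to $\A^{0,\xi}$. For limit $\xi$ we take a free limit of $(B^{0,\zeta})_{\zeta<\xi}$. The requirements follow from Lemma~\ref{l:piece}. By induction $\A^{0,\xi}$ is forced to be an infinite almost disjoint family of infinite sets: Lemma~\ref{l:good} with $x=\omega$ shows that $a_\xi$ is infinite.

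\textbf{The case $\nu>0$.} At each step we use the union of the coordinate sets of the $(B^{\iota,0})^+$, $\iota<\nu$. Adding unused coordinates to an iteration gives a $\sqsubseteq$-extension. So we can let $B^{\nu,0}$ be a free limit of $((B^{\iota,0})^+)_{\iota<\nu}$. Then (2) and (3) hold by Corollary~\ref{c:free} and Lemmas~\ref{l:piece} and~\ref{l:ult}.

Now let $\xi>0$. For $\iota<\nu$ and $\zeta<\xi$, the iteration $(B^{\iota,\xi})^+$ is weakly derived from $(B^{\iota,\zeta})^+$ by Lemma~\ref{l:ult}(3). If $\xi=\zeta+1$, we use the derivation from (4) for this. Also $(B^{\iota,\zeta})^+\sqsubseteq B^{\nu,\zeta}$. So Theorem~\ref{t:amal} gives an iteration
\[C^{\iota,\zeta}\text{ derived from }B^{\nu,\zeta},\text{ with }(B^{\iota,\xi})^+\sqsubseteq C^{\iota,\zeta}.\]
Let $B^{\nu,\xi}$ be a free limit of $(C^{\iota,\zeta})_{(\iota,\zeta)\in\nu\times\xi}$.

Fix $\iota$ and $\zeta$. Each factor in the cone above $(\iota,\zeta)$ is derived from $B^{\nu,\zeta}$ and is a $\sqsubseteq$-extension of $(B^{\iota,\xi})^+$. So (1) follows from Lemma~\ref{l:piece}(1), and (2) from Corollary~\ref{c:free}(2). Each required commutation holds in all factors of some cone. It therefore holds in the limit, by the formula for the embeddings in Lemma~\ref{l:piece}(2). Requirement (3) follows from (1) and Lemma~\ref{l:piece}(3).

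For (4), let $\xi=\zeta+1$, and use the large set of indices with second entry $\zeta$. Each $\rho_\pi$ fixes $a_\zeta$. Each retraction $f$ of $C^{\iota,\zeta}$ extends a retraction of $(B^{\iota,\xi})^+$. So by Lemma~\ref{l:ult}(3) and elementarity, $\omega\setminus fa_\zeta$ is forced to be in $I(j(\A^{\iota,\zeta}))\subseteq I(\A^{\nu,\zeta})$.

This ends the construction. Let $P$ be the union of the algebras $B^{\nu,\xi}_\gamma$ for $(\nu,\xi,\gamma)\in\alpha\times\kappa\times\sigma$. Any $\theta$ elements of $P$ lie in one of them. So $P$ is ccc and complete, and each name for a real lies in one of these complete subalgebras.

\textbf{Regarding $\af$.} The sets $\A^{\nu,\xi}$ increase in both indices. They have size at most $\alpha^\theta=\alpha$. By elementarity, their members are forced to be infinite and pairwise almost disjoint. By (4) and Lemma~\ref{l:good}, each $B^{\nu,\xi}$-name is forced to lie in $I(\A^{\nu,\xi})$ or to have infinite intersection with $a_\xi$. So the union of the $\A^{\nu,\xi}$ is forced to be mad.

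For $\AVG$ let $P^\nu=\bigcup_\xi B^{\nu,\xi}_\sigma$. Given $P^\nu$-names $(x_i)_{i<\theta}$ for infinite sets, choose $\xi$ such that they are all $B^{\nu,\xi}$-names. Following~\cite{Sh04}, let $x$ be the element of $M$ represented by $i\mapsto x_i$. It is a $(B^{\nu,\xi})^+$-name for an infinite set, and hence a $P$-name.

Let $y$ be a $B^{\nu,\zeta}$-name, where $\zeta\ge\xi$. Let $b\in B^{\nu,\zeta}_\sigma$ be the value of ``$y\cap x_i$ is infinite for at most one $i$''. By the ccc, for all but countably many $i$ the condition $b$ forces that $y\cap x_i$ is finite. By \L o\'s's theorem, $j(b)$ forces in $(B^{\nu,\zeta})^+$ that $j(y)\cap x$ is finite. Under our identifications, $j(b)=b$ and $j(y)=y$.

\textbf{Regarding $\sfr$.} For $\gamma\in\Gamma$, no $B^{\nu,\xi}_\gamma$-name splits $r_\gamma$, by (3). As $\Gamma$ is cofinal in $\sigma$, this gives $\COB_\sfr(P,\sigma)$.

Let $c_\gamma=\{n:0\in r_{\gamma+n}\}$. By~\eqref{e:h}, every nonzero element of $B^{\nu,\xi}_{\gamma+n}$ is compatible with both $n\in c_\gamma$ and $n\notin c_\gamma$. Since we take a direct limit at $\gamma+\omega$, the real $c_\gamma$ is Cohen over the extension by $B^{\nu,\xi}_\gamma$, for all $\nu$ and $\xi$. So it splits all infinite sets of these extensions. This gives $\LCU_\sfr(P,\sigma)$.

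\textbf{Regarding $\bb$.} Let $g_\xi(n)=\max(a_\xi\cap(e_0\cup\dots\cup e_n))$, with $\max\emptyset=0$. This function is nondecreasing. Let $f$ be a $B^{\nu,\xi}$-name for an element of $\omega^\omega$. The set $x=\bigcup_n\{k\in e_n:k>f(n)\}$ has infinite intersection with each $e_n$, so it is not in $I(\A^{\nu,\xi})$. By Lemma~\ref{l:good}, $x\cap a_\xi$ is infinite. As each $a_\xi\cap e_n$ is finite,
\begin{equation}\label{e:unb}
\Vdash g_\xi\not\le^*f.
\end{equation}
This gives $\LCU_\bb(P,\kappa)$.

For $\gamma\in\Gamma$ let $k_\gamma(n)=\min(r_\gamma\setminus n)$. We claim that $g_\xi\circ k_\gamma$ dominates every nondecreasing $f$ with a $B^{\nu,\xi}_\gamma$-name, for every $\nu$. The set $y=\{n:f(n)\le g_\xi(n)\}$ has a $B^{\nu,\xi+1}_\gamma$-name, so it does not split $r_\gamma$. If $r_\gamma\cap y$ were finite, then $g_\xi\le g_\xi\circ k_\gamma\le^*f\circ k_\gamma$. This contradicts~\eqref{e:unb}, because $f\circ k_\gamma$ has a $B^{\nu,\xi}$-name. So $r_\gamma\subseteq^*y$, and $f\le f\circ k_\gamma\le^*g_\xi\circ k_\gamma$. This gives $\COB_\bb(P,\kappa\times\sigma)$.

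The values of the characteristics follow from Lemma~\ref{l:avg} and $\theta<\bb\le\af$.
\end{proof}

\section{The constellations $\bb<\af<\sfr$ and $\bb<\sfr<\af$}\label{s:main}

\begin{theorem}\label{t:main}
Let $\theta$ be measurable, and let $\kappa,\alpha,\mu$ be regular cardinals with $\theta<\kappa\le\min(\alpha,\mu)$ and $\alpha^\theta=\alpha$. Let $\lambda=\lambda^\theta\ge\max(\alpha,\mu)$. Then there is a ccc forcing that forces
\[\bb=\kappa,\qquad\af=\alpha,\qquad\sfr=\mu,\qquad\cc=\lambda.\]
\end{theorem}

No relation between $\alpha$ and $\mu$ is assumed. So $\kappa<\alpha<\mu$ and $\kappa<\mu<\alpha$ answer the two questions of~\cite{BF}.

\begin{proof}
Let $P$ be given by Theorem~\ref{t:pre} for $\sigma=\lambda^+$. Choose an increasing chain $(N_i)_{i<\mu}$ of elementary submodels of $H(\chi)$ such that:
\begin{itemize}
\item $N_i$ has size $\lambda$ and is closed under $\theta$-sequences,
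\item $\lambda\cup\{\lambda,P\}\subseteq N_0$, and $N_i\in N_{i+1}$.
\end{itemize}
Let $N$ be the union of the chain. It has size $\lambda$, and it is closed under $\theta$-sequences since $\mu>\theta$ is regular. We show that $P\cap N$ is as required.

\textbf{Regarding $\sfr$.} Each $\sup(N_i\cap\sigma)$ is below $\sigma$ and belongs to $N_{i+1}$. So $\sigma\cap N$ has cofinality $\mu$. By Lemma~\ref{l:sub}(2), both $\COB_\sfr(P\cap N,\sigma\cap N)$ and $\LCU_\sfr(P\cap N,\sigma\cap N)$ hold. So $\sfr=\mu$ is forced.

\textbf{Regarding $\bb$.} As $\kappa\subseteq N$, the same lemma gives $\LCU_\bb(P\cap N,\kappa)$ and $\COB_\bb(P\cap N,\kappa\times(\sigma\cap N))$. The last index set is ${<}\kappa$-directed because $\mu\ge\kappa$. So $\bb=\kappa$ is forced.

\textbf{Regarding $\af$.} By Lemma~\ref{l:sub}(3) and Lemma~\ref{l:avg}, no mad family has size in $[\theta,\alpha)$. Since $\af\ge\bb>\theta$, we get $\af\ge\alpha$. Lemma~\ref{l:sub}(4) gives $\af\le\alpha$.

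\textbf{Regarding the continuum.} There are at most $\lambda^{\aleph_0}=\lambda$ names for reals. On the other hand, $P$ forces $\cc\ge\sigma$. So $N$ contains a sequence of $\lambda$ names for pairwise different reals, and all of them are $P\cap N$-names.
\end{proof}

\section{Variants}\label{s:var}

\subsection{Small values}
The measurable cardinal can be collapsed afterwards without adding reals. (For this kind of argument see~\cite{GKMS2}.)

\begin{cor}
If a measurable cardinal is consistent, then so is each of
\[
\bb=\aleph_2<\af=\aleph_3<\sfr=\cc=\aleph_4,\qquad
\bb=\aleph_2<\sfr=\aleph_3<\af=\cc=\aleph_4.
\]
\end{cor}
\begin{proof}
We may assume GCH. Let $V[G]$ be the model of Theorem~\ref{t:main} for $\kappa=\theta^+$, $\{\alpha,\mu\}=\{\theta^{++},\theta^{+++}\}$ and $\lambda=\theta^{+++}$. Let $H$ be generic over $V[G]$ for the countably closed collapse of $\theta$ to $\omega_1$, as defined in $V$. By Easton's lemma it adds no reals. It has size $\theta$, so it preserves the cardinals above $\theta$, and $\kappa$ becomes $\aleph_2$.

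For every cardinal $\nu>\theta$, each set of fewer than $\nu$ reals in $V[G][H]$ is covered by such a set in $V[G]$. So $\bb$, $\sfr$ and $\cc$ keep their values, and $\kappa\le\af\le\alpha$.

Let $\mathcal B\in V[G][H]$ be almost disjoint with $\kappa\le|\mathcal B|<\alpha$. Cover it by $\mathcal Y\in V[G]$ of size less than $\alpha$. Since $|H|<\kappa$, a single condition in $H$ forces at least $\kappa$ many reals into $\mathcal B$. They form a set $\mathcal X\in V[G]$ with $\mathcal X\subseteq\mathcal B$. Now $(\dagger)$ in $V[G]$ gives an infinite set almost disjoint from all members of $\mathcal B$.
\end{proof}

\subsection{Other characteristics}
Consider the model of Theorem~\ref{t:main}, and let $\gamma$ range over a cofinal subset of $\Gamma\cap N$ of size $\mu$. The Cohen reals $c_\gamma$ show that $\operatorname{non}(\mathcal M)\le\mu\le\operatorname{cov}(\mathcal M)$. The functions $g_\xi\circ k_\gamma$ form a dominating family, and no set splits all $r_\gamma$. With the standard inequalities (see~\cite{Bla}) we get
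\[\sfr=\operatorname{non}(\mathcal M)=\operatorname{cov}(\mathcal M)=\mathfrak d=\mathfrak r=\mu.\]

\section{Open questions}\label{s:q}

The measurable cardinal is needed only to obtain $\AVG$. For $\mathfrak d<\af$ it was eliminated by templates~\cite{Sh04}. That argument uses isomorphisms of names, and we do not see how to make the homomorphisms of Section~\ref{s:lim} respect such isomorphisms.

\begin{question}
Are $\bb<\af<\sfr$ and $\bb<\sfr<\af$ consistent relative to ZFC alone?
\end{question}

Averages only destroy families of size at least $\theta$. We excluded the smaller ones by making $\bb$ larger than $\theta$, and the collapse then leaves $\bb\ge\aleph_2$.

\begin{question}
Is either of the two constellations consistent with $\bb=\aleph_1$?
\end{question}

\end{document}
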